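# Lorentzian symmetric polynomials: an irredundant criterion and the topology of all support strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chin and Qin characterized Lorentzian symmetric polynomials by a support condition, dominance inequalities and reduced Hessians. We show that their support condition is redundant in every degree, which they left open. We replace the dominance inequalities by a smaller family and prove that the resulting criterion is optimal, by computing the algebraic boundary of the cone. We then compute the dimension and homeomorphism type of every support stratum: one is a point, and all the others are closed half-spaces. Finally, we extend their ball theorem to infinitely many variables.

## 1. Introduction

### Notation

Fix $d\ge2$ and $n\in\{2,3,\dots,\infty\}$. Let $\mathcal P_d$ be the set of partitions of $d$ with at most $n$ parts, padded with zeros to length $n$. Write $\ell(\lambda)$ for the number of nonzero parts, $\preceq$ for dominance order, and $\hat0$ for the least element of $\mathcal P_d$.

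For $c\in\mathbb R^{\mathcal P_d}$ and $\alpha\in\mathbb N^n$ with $|\alpha|=d$, let $c_\alpha$ be the value of $c$ at the decreasing rearrangement of $\alpha$. Put
$$f_c=\sum_\alpha c_\alpha\frac{x^\alpha}{\alpha!},\qquad K=\{c: f_c\text{ is Lorentzian}\},\qquad X=\{c\in K:c_{\hat0}=1\}.$$
For $n=\infty$, Lorentzian means that every truncation to finitely many variables is Lorentzian. The set $X$ is the projectivization of $K$. It is the disjoint union of the *strata* $X_\lambda$, where $X_\lambda$ consists of the $c\in X$ with support $\{\nu:\nu\preceq\lambda\}$.

Let $\mu\in\mathcal P_{d-2}$. Let $m_a$ be the multiplicity of $a\ge0$ in $\mu$, and let $V(\mu)=\{a:m_a\ge1\}$. For $a\in V(\mu)$ put
$$p_a=c_{\mu+2e_i}\quad(\mu_i=a).$$
If $m_a\ge2$, also put
$$q_a=c_{\mu+e_i+e_j}\quad(i\ne j,\ \mu_i=\mu_j=a),\qquad L_{\mu,a}=q_a-p_a.$$
The *reduced Hessian* $R=R_\mu$ is indexed by $V(\mu)$ and has entries
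$$R_{ab}=c_{\mu+e_i+e_j}\quad(\mu_i=a\ne b=\mu_j),\qquad R_{aa}=\Big(1-\frac1{m_a}\Big)q_a+\frac{p_a}{m_a}.$$
Thus $R_{aa}=p_a$ if $m_a=1$, and $R_{00}=q_0$ if $n=\infty$.

A real symmetric matrix is *hyperbolic* if it has at most one positive eigenvalue. It is *strictly hyperbolic* if it is nonsingular and has exactly one.

### Previous results

The main theorem of Chin and Qin [CQ, §3.3] says that, for $d\le n\le\infty$, a nonzero $c\ge0$ lies in $K$ if and only if the following hold.

- **(M)** The support of $c$ has a unique maximal element.
- **(D)** $c_\nu\ge c_\lambda$ whenever $\nu\preceq\lambda$.
- **(H)** Every $R_\mu$ is hyperbolic.

Their matrices are diagonally congruent to ours. They show that (M) is redundant for $d\le6$ and leave higher degrees open [CQ, §4.5]. Adapting Brändén's argument [B], they prove that $X$ is a closed ball for finite $n$. They ask for the dimensions and topological invariants of the strata [CQ, §7].

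Without symmetry, Baker, Huh, Kummer and Lorscheid [BHKL] proved that a support stratum is a closed ball with a Dressian removed from its boundary, of dimension equal to the Tutte rank. Dong and Shi [DS] extended Brändén's ball theorem to Lorentzian polynomials on cones, in finitely many variables. I know of no later work answering the questions in [CQ].

### New results

**Theorem A (criterion).** *For all $d\ge2$ and $2\le n\le\infty$, a vector $c\ge0$ lies in $K$ if and only if it satisfies* (H) *and the following two conditions.*

- **(L)** *Every $L_{\mu,a}$ is nonnegative.*
- **(C)** *If $c_\lambda>0$ and $\lambda\ne\hat0$, then $c_{\lambda-e_i+e_j}>0$ for some $i,j$ with $\lambda_i\ge\lambda_j+2$.*

*In particular,* (D) *and* (H) *characterize $K$ among nonnegative vectors, so* (M) *is redundant in every degree.*

Condition (C) is vacuous for positive $c$. It cannot be omitted in general: for $n\ge d\ge4$, a nonnegative vector with support $\{(d),(1^d)\}$ satisfies (L) and (H) but is not in $K$.

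Call $\mu$ *exceptional* if $n<\infty$ and $\mu=(a^n)$ or $\mu=((a+1)^{n-1},a)$ for some $a$. There is at most one exceptional $\mu\in\mathcal P_{d-2}$, and none if $n\ge d\ge3$.

**Theorem B (optimality).** *Let $d\ge3$ and $3\le n\le\infty$. The polynomials*
$$c_{(d)},\qquad L_{\mu,a}\ \ (m_a\ge2),\qquad \det R_\mu\ \ (\mu\text{ not exceptional})\tag{1}$$
*are irreducible and pairwise nonproportional. A polynomial vanishes on $\partial K$ if and only if it is divisible by their product.*

*Each inequality in* (L)*, and each nonexceptional condition in* (H)*, is violated by a positive vector that satisfies all the other conditions of Theorem A. For exceptional $\mu$, condition* (H) *follows from* (L) *and $c\ge0$.*

Consequently, in any description of $K$ by a Boolean combination of polynomial inequalities, each polynomial in (1) divides one of the nonzero polynomials used. For $n\ge d$, the list (1) has
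$$1+2P(d-2)+P(d-4)+P(d-6)+\cdots$$
members, where $P$ is the partition function. This gives $3,6,8,14$ for $d=3,4,5,6$.

Now fix $\lambda\in\mathcal P_d$ and put $\Lambda_k=\lambda_1+\dots+\lambda_k$. For $\nu\preceq\lambda$, define
$$\Gamma(\nu)=\{k:\nu_1+\dots+\nu_k<\Lambda_k\}.$$
Let $D(\lambda)$ be the number of $\nu\in\mathcal P_d$ with $\nu\preceq\lambda$ for which $\Gamma(\nu)$ is a nonempty interval of integers.

**Theorem C (strata).** *Let $2\le n\le\infty$. The stratum $X_{\hat0}$ is a point. For every $\lambda\ne\hat0$, there is a homeomorphism*
$$X_\lambda\cong\mathbb R^{D(\lambda)-1}\times[0,\infty).$$

The dimension can be smaller than a count of coefficients suggests. For example, if $n\ge4$, then $c_{422}c_{3311}=c_{332}c_{4211}$ throughout $X_{(4,2,2)}$. Formula (5) below gives all the relations on a stratum.

**Theorem D (infinitely many variables).** *For $n=\infty$, the space $X$ is homeomorphic to a closed ball of dimension $P(d)-1$.*

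## 2. Preliminaries

For $f=\sum c_\alpha x^\alpha/\alpha!$ and $|\gamma|=d-2$, let $H_\gamma=(c_{\gamma+e_i+e_j})_{i,j}$ be the Hessian of $\partial^\gamma f$. Two exponent vectors are *adjacent* if they differ by some $e_i-e_j$. Connectedness of a set of exponents refers to this graph. M-convex sets are connected, by the exchange axiom.

We use the following facts about homogeneous polynomials with nonnegative coefficients in finitely many variables.

**(F1)** A polynomial is Lorentzian if and only if its support is M-convex and every $H_\gamma$ is hyperbolic. The class is closed under limits and nonnegative linear substitutions. If $J$ is M-convex, then $\sum_{\alpha\in J}x^\alpha/\alpha!$ is Lorentzian. See [BH, Theorems 2.10, 2.25, 3.10].

**(F2)** Suppose every $H_\gamma$ is hyperbolic, and no $\partial^\alpha f$ with $|\alpha|\le d-2$ is a sum of two nonzero polynomials in disjoint sets of variables. Then $f$ is Lorentzian. See [ALOV, Theorem 3.2] and [BH, Theorem 2.30].

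**(F3)** The nonempty symmetric M-convex sets of degree $d$ are exactly the sets
$$J_\lambda=\{\alpha\in\mathbb N^n:|\alpha|=d,\ \ \alpha(T)\le\Lambda_{|T|}\text{ for all }T\},$$
where $\alpha(T)=\sum_{i\in T}\alpha_i$. This follows from the correspondence with submodular functions [Mu, Chapter 4], since a symmetric submodular function is a concave function of $|T|$. See also [CQ, §3.1]. We use the same notation for $n=\infty$, with $T$ finite.

Condition (D) holds on $K$ for every $n$. Indeed, along a line in direction $e_i-e_j$, the coefficients are symmetric, log-concave by the $2\times2$ minors of the Hessians, and without internal zeros by (F3). They therefore increase toward the middle, and moves toward the middle generate dominance order. In particular, $X$ is compact.

**Lemma 1.** *Let $H$ be a hyperbolic matrix with nonnegative entries.*

1. *For all $v$, $(\mathbf1^THv)^2\ge(\mathbf1^TH\mathbf1)(v^THv)$.*
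2. *If $u^THu>0$, $u^THv=0$ and $v^THv\ge0$, then $Hv=0$.*
3. *If rows $i\ne j$ are nonzero and $H_{ij}=0$, then these rows are proportional.*
4. *Suppose $H$ has no zero row. Let $\Delta\ge0$ be diagonal with at most one zero diagonal entry. If $H-\Delta$ has a positive eigenvalue, then it is strictly hyperbolic.*

*Proof.* If $u^THu>0$, then $H$ is negative semidefinite on the $H$-orthogonal complement of $u$. This gives part 1. In part 2, $v$ is a null vector of this semidefinite form. It is thus $H$-orthogonal both to the complement and to $u$, so $Hv=0$.

In part 3, applying part 2 to $e_i$ and $e_j$ shows that $H_{ii}=H_{jj}=0$. Now apply part 2 to $u=\mathbf1$ and $v=(H\mathbf1)_je_i-(H\mathbf1)_ie_j$.

If part 4 fails, then $H-\Delta$ is positive semidefinite on a plane containing a vector $u$ with $u^T(H-\Delta)u>0$. Choose $v\ne0$ in this plane with $u^THv=0$. Then $v^THv\ge v^T\Delta v\ge0$, so part 2 gives $Hv=0$ and $v^T\Delta v=0$. Hence $v$ is a multiple of a coordinate vector and $H$ has a zero row, a contradiction. ∎

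The next lemma is the block reduction of [CQ].

**Lemma 2.** *For $c\ge0$, all Hessians $H_\gamma$ (of all truncations, if $n=\infty$) are hyperbolic if and only if* (L) *and* (H) *hold.*

*Proof.* By symmetry we may take $\gamma=\mu\in\mathcal P_{d-2}$. First let $n<\infty$. Vectors of sum zero supported on the block $\{i:\mu_i=a\}$ are eigenvectors of $H_\mu$ with eigenvalue $-L_{\mu,a}$. The orthogonal complement of all these vectors has as a basis the block indicators divided by $m_a$. In this basis the form is $R_\mu$, which has a positive eigenvalue unless $H_\mu=0$. The claim follows.

For $n=\infty$, the reduced Hessian of the truncation to $N\ge d$ variables is obtained by subtracting $L_{\mu,0}/(N-\ell(\mu))$ from $R_{00}$. Lowering a diagonal entry preserves hyperbolicity, and so does passing to the limit $N\to\infty$. ∎

## 3. Proof of Theorem A

The key step needs no symmetry. It is in the spirit of Maurer's local characterization of matroid basis graphs [Ma].

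**Proposition 3.** *Let $f$ be homogeneous of degree $d\ge2$ in finitely many variables, with nonnegative coefficients. If its support $J$ is connected and every $H_\gamma$ is hyperbolic, then $f$ is Lorentzian.*

*Proof.* We first show that $J^i=\{\beta\in J:\beta_i\ge1\}$ is connected or empty. For $\beta\in J\setminus J^i$, let $U(\beta)$ be its set of neighbours in $J^i$. These have the form $\beta+e_i-e_k$, so they are pairwise adjacent.

Let $\beta$ and $\beta'=\beta+e_j-e_l$ be adjacent elements of $J\setminus J^i$, and let $\zeta=\beta+e_i-e_k\in U(\beta)$. We claim that $U(\beta')$ contains an element equal or adjacent to $\zeta$.

If $k=l$, then $\zeta\in U(\beta')$. Otherwise put $\gamma=\beta-e_k-e_l\ge0$, so that
$$\zeta=\gamma+e_i+e_l,\qquad\beta'=\gamma+e_j+e_k.$$
Row $i$ of $H_\gamma$ is nonzero, and $u=e_j+e_k$ satisfies $u^TH_\gamma u>0$. By Lemma 1(2), $u^TH_\gamma e_i\ne0$. Hence $\gamma+e_i+e_j$ or $\gamma+e_i+e_k$ lies in $J$. That element lies in $U(\beta')$ and is adjacent to $\zeta$, proving the claim.

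By the claim, each excursion of a path outside $J^i$ can be replaced by a walk in $J^i$ with the same endpoints. Thus $\partial_if$ is zero or has connected support. By induction, the same holds for every $\partial^\alpha f$ with $|\alpha|\le d-2$. Adjacent monomials of degree at least two share a variable, so (F2) applies. ∎

*Proof of Theorem A.* Necessity follows from (F1), (F3) and Lemma 2.

For sufficiency we may assume $n<\infty$, by using truncations to $N\ge d$ variables and Lemma 2. Each move in (C) lowers $\sum\alpha_i^2$. So every point of the support is connected, within the support, to a permutation of $\hat0$. The entries of $\hat0$ differ by at most one, so its permutations form a connected set. Now apply Lemma 2 and Proposition 3.

Finally, (D) holds on $K$ and implies both (L) and (C). ∎

## 4. Two multipliers

A *rescaling* at $\mu$ multiplies $R_{ab}$ by $\xi_a\xi_b$, and $p_a,q_a$ by $\xi_a^2$, where all $\xi_a>0$. It preserves the signs of the $L_{\mu,a}$ and the inertia of $R_\mu$.

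**The part multiplier.** Given positive numbers $\rho_0,\rho_1,\dots$, define
$$w(0)=w(1)=1,\qquad w(a+2)=\rho_a\frac{w(a+1)^2}{w(a)},\qquad w_\lambda=\prod_iw(\lambda_i).$$
Multiply each $c_\lambda$ by $w_\lambda$. Up to the rescaling $\xi_a=w_\mu^{1/2}w(a+1)/w(a)$, this fixes the off-diagonal entries and the $q_a$, and sends $p_a$ to $\rho_ap_a$.

**The length multiplier.** For $s>0$, multiply each $c_\lambda$ by $s^{\binom{d-\ell(\lambda)}2}$. Put $k=d-\ell(\mu)-1\ge1$. Let $\xi=s^{k(k+1)/4}$, and take $\xi_a=\xi$ for $a\ge1$ and $\xi_0=s^{-k}\xi$. Up to this rescaling,
$$q_0\mapsto sq_0,\qquad p_0\mapsto s^kp_0,$$
while the off-diagonal entries and the other $p_a,q_a$ are fixed. This follows from $\binom k2=\binom{k+1}2-k$ and $\binom{k-1}2=\binom{k+1}2-2k+1$.

Combining the two multipliers with all $\rho_a=s=e^{-t}$ gives the flow
$$(G_tc)_\lambda=e^{-tE(\lambda)}c_\lambda,\qquad E(\lambda)=\sum_i\binom{\lambda_i}2+\binom{d-\ell(\lambda)}2.$$
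Up to a rescaling that is smooth in $t$ and trivial at $t=0$, it acts by
$$L_{\mu,a}\mapsto q_a-sp_a\ \ (a\ge1),\qquad L_{\mu,0}\mapsto sq_0-s^{k+1}p_0,\qquad R_\mu\mapsto R_\mu-\Delta(t).\tag{2}$$
Here $\Delta(t)$ is diagonal, with
$$\Delta_{aa}=(1-s)\frac{p_a}{m_a}\ \ (a\ge1),\qquad\Delta_{00}=(1-s)\Big(1-\frac1{m_0}\Big)q_0+(1-s^{k+1})\frac{p_0}{m_0}.\tag{3}$$

**Lemma 4.** *Let $c\in K$ and $t>0$. Then $G_tc\in K$. If $p_a>0$, then $\Delta_{aa}(t)>0$ and $\Delta_{aa}'(0)>0$, and $L_{\mu,a}(G_tc)>0$ whenever this form is defined.*

*Proof.* Use (2), (3) and Theorem A. When $m_0=\infty$, note that $q_0\ge p_0$. ∎

## 5. Proof of Theorem B

For $a\le b$, let $\mu^{a,b}$ be obtained from the diagram of $\mu$ by adding a box in column $a+1$ and then a box in column $b+1$. Then
$$R_{ab}=c_{\mu^{a,b}}\ \ (a<b),\qquad q_a=c_{\mu^{a,a}},\qquad p_a=c_{\mu^{a,a+1}}.$$
For fixed $\mu$, the partition $\mu^{a,b}$ determines $(a,b)$. For fixed $(a,b)$, it determines $\mu$.

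### Step 1. The polynomials (1) cover the boundary

If $\mu=(a^n)$, then $R_\mu$ is $1\times1$ and hence hyperbolic.

Let $\mu=((a+1)^{n-1},a)$ and $b=a+1$. Then $R_{aa}=R_{ab}=x$, where $x=c_{(a+2,b^{n-1})}$. Two inequalities from (L) give
$$R_{bb}\le q_b=c_{((a+2)^2,b^{n-3},a)}\le x.$$
So $\det R_\mu=x(R_{bb}-x)\le0$. Thus the exceptional condition follows from (L) and $c\ge0$.

Suppose $c\in K$ and no polynomial in (1) vanishes at $c$. By (D), $c$ is positive. All inequalities (L) are strict, and all nonexceptional $R_\mu$ are strictly hyperbolic. These conditions are open, so $c$ is interior to $K$. Hence the product of (1) vanishes on $\partial K$.

### Step 2. Irreducibility

If $m_a=1$ and $a+1\in V(\mu)$, then $R_{aa}=R_{a,a+1}$. Otherwise $R_{aa}$ involves a coordinate that appears in no other entry, namely $q_a$ if $m_a\ge2$ and $p_a$ if $m_a=1$.

After a linear change of coordinates, $R_\mu$ is therefore an $r\times r$ symmetric matrix $Y$ of the following kind. The entries above the diagonal are independent variables. Each $Y_{ii}$ is either a further independent variable or, for $i<r$, equals $Y_{i,i+1}$.

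We claim that $\det Y$ is irreducible unless $r=2$ and $Y_{11}=Y_{12}$, a case that arises only for exceptional $\mu$. We also claim that, in all cases, $\det Y\ne0$ and the entries of $\operatorname{adj}Y$ have no common factor.

Both claims are immediate for $r\le2$. Let $r\ge3$, delete the first row and column to get $Y'$, and put $z=(Y_{12},\dots,Y_{1r})^T$. Then
$$\det Y=Y_{11}\det Y'-z^T(\operatorname{adj}Y')z.$$
View this as a polynomial in the variables of the first row, over the polynomial ring in the variables of $Y'$. It is primitive, by induction. By Gauss's lemma it suffices to prove irreducibility over the fraction field.

If $Y_{11}$ is a separate variable, the polynomial has degree one in $Y_{11}$ with unit leading coefficient, so it is irreducible. If $Y_{11}=z_1$, its homogenization is a unit times
$$z_0z_1-z^T(Y')^{-1}z.$$
This quadratic form has rank $r\ge3$, because the Schur complement of its $z$-block is $Y'_{11}/4\ne0$. So it is irreducible.

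Finally, a common factor of the entries of $\operatorname{adj}Y$ divides $\det Y$ and has smaller degree, so it is constant. This completes the induction.

### Step 3. Each linear polynomial supports a boundary wall

Take $c=w$ with all $\rho_b=1/2$. All inequalities (L) are strict. Up to rescaling, each reduced Hessian is $\mathbf{11}^T-\operatorname{diag}(1/(2m_b))$, which is strictly hyperbolic by Lemma 1(4).

The coordinate $c_{(d)}$ occurs only as a diagonal entry of the $2\times2$ matrix $R_{(d-2)}$. Lowering it to zero keeps every condition in (L) and (H) strict. Near the resulting point, $K$ is the half-space $c_{(d)}\ge0$.

Next fix $(\mu,a)$ with $m_a\ge2$. Take $c=w$ with $\rho_a=1$ and all other $\rho_b=1/2$. If $a\ge1$, also apply the length multiplier with $s=1/2$. For every $\nu\in\mathcal P_{d-2}$ we then have, wherever these forms are defined,
$$L_{\nu,a}=0,\qquad L_{\nu,b}>0\quad(b\ne a).$$
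Up to rescaling, $R_\nu=\mathbf{11}^T-\Delta$ with $\Delta_{bb}>0$ for all $b\ne a$. So every $R_\nu$ is strictly hyperbolic.

For fixed $a$, the forms $L_{\nu,a}=c_{\nu^{a,a}}-c_{\nu^{a,a+1}}$ are linearly independent, since they have distinct leading coordinates in a linear extension of dominance order. A small perturbation therefore keeps $L_{\mu,a}=0$ and makes all the others positive. Near the perturbed point, $K$ is the half-space $L_{\mu,a}\ge0$, and every other condition is strict.

### Step 4. Each determinant supports a boundary wall

Let $\mu$ be nonexceptional, and let $a<b$ be the least and greatest elements of $V(\mu)$. Put $\lambda=\mu^{a,b}$. For small $\varepsilon\ge0$, take $w$ with
$$\rho_a=1-4\varepsilon,\qquad\rho_b=1-\varepsilon,\qquad\rho_g=1/2\quad(g\ne a,b).$$
For $\tau\in[0,3]$, obtain $c(\varepsilon,\tau)$ from $w$ by multiplying the single coordinate $w_\lambda$ by $1-\tau\varepsilon$.

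Fix $\nu\in\mathcal P_{d-2}$ and undo the rescaling belonging to $w$. All off-diagonal entries and all $q_g$ then equal $1$, and $p_g=\rho_g$, except that each occurrence of the coordinate $c_\lambda$ carries the extra factor $1-\tau\varepsilon$.

*The linear conditions.* For $g\ne b$ and small $\varepsilon>0$, we have $L_{\nu,g}\ge1-3\varepsilon-\rho_g>0$. The partition $\lambda$ has exactly one part equal to $b+1$, so $\lambda\ne\nu^{b,b}$. Hence $L_{\nu,b}\ge\varepsilon>0$.

*The matrices.* At $\varepsilon=0$ we have $R_\nu=\mathbf{11}^T-\Delta$, where $\Delta_{gg}=0$ exactly for $g\in\{a,b\}$. Here we use that $a=0$ when $n=\infty$. If $V(\nu)$ does not contain both $a$ and $b$, then $R_\nu$ is strictly hyperbolic at $\varepsilon=0$, and hence for small $\varepsilon$.

Suppose $V(\nu)$ contains both. At $\varepsilon=0$, rows $a$ and $b$ coincide, and deleting one of these indices leaves a strictly hyperbolic matrix. So there is exactly one positive eigenvalue, and a simple zero eigenvalue with eigenvector $e_a-e_b$. The latter eigenvalue becomes $\varepsilon\sigma/2+O(\varepsilon^2)$, uniformly in $\tau$, where
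$$\sigma=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}(R_{aa}+R_{bb}-2R_{ab}).$$

If $\nu\ne\mu$, then $R_{ab}=1$, $R_{aa}\le1$ and $R_{bb}\le1-\varepsilon/m_b$. Thus $\sigma\le-1/m_b<0$.

If $\nu=\mu$, then
$$\sigma=-\frac4{m_a}-\frac1{m_b}+\begin{cases}2\tau,&b>a+1,\\(2-1/m_a)\tau,&b=a+1.\end{cases}$$
In the second case $m_a\ge2$, because $\mu$ is not exceptional. In both cases $\sigma<0$ at $\tau=0$, and $\sigma\ge1$ at $\tau=3$.

Fix a small $\varepsilon>0$. Along the segment $\tau\in[0,3]$, the vector $c$ is positive and every condition except the one on $R_\mu$ is strict. The matrix $R_\mu$ is strictly hyperbolic at one end and has two positive eigenvalues at the other. The same holds for every sufficiently small translate of the segment. Each translate therefore meets $\partial K\cap\{\det R_\mu=0\}$, so this semialgebraic set has codimension one.

### Conclusion

By Steps 3 and 4, each polynomial in (1) vanishes on a codimension-one semialgebraic subset of $\partial K$ on which none of the others vanishes. Two coprime real polynomials have a common zero set of codimension at least two. By Step 2, any polynomial vanishing on $\partial K$ is therefore divisible by every member of (1). Step 1 gives the converse, and Steps 3 and 4 supply the vectors violating exactly one condition. ∎

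## 6. Proof of Theorem C

By (F1) and (F3), all strata are nonempty, and $X_{\hat0}$ is a point. Fix $\lambda\ne\hat0$. The map
$$c\longmapsto\varphi,\qquad\varphi(\alpha)=-\log(c_\alpha/c_\lambda),$$
identifies $X_\lambda$ with a set $S$ of permutation-invariant functions on $J_\lambda$ that vanish at $\lambda$. The set $S$ is closed because $K$ is closed.

### Step 1. A linear space of dimension $D(\lambda)$

For $1\le k<n$, split vectors after the $k$th coordinate, writing $\alpha=(\alpha',\alpha'')$. The inequalities in (F3) give
$$\{\alpha\in J_\lambda:\alpha_1+\dots+\alpha_k=\Lambda_k\}=J_{\lambda'}\times J_{\lambda''}.$$
Let $W$ be the space of permutation-invariant $\varphi:J_\lambda\to\mathbb R$ with $\varphi(\lambda)=0$ that satisfy
$$\varphi(\alpha',\alpha'')=\varphi(\alpha',\lambda'')+\varphi(\lambda',\alpha'')\tag{4}$$
on each of these faces.

On the $k$th face, the entries of $\alpha'$ are at least $\lambda_k$, and those of $\alpha''$ are at most $\lambda_{k+1}$. Sorting $\alpha$ thus amounts to sorting its two halves. So it suffices to impose (4) for partitions $\nu\preceq\lambda$ with $k\notin\Gamma(\nu)$. In that case $(\nu',\lambda'')$ and $(\lambda',\nu'')$ are partitions, and their sets $\Gamma$ are the parts of $\Gamma(\nu)$ below and above $k$.

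For a maximal interval $I=[i,j]$ of $\Gamma(\nu)$, let $\nu^I$ agree with $\nu$ in positions $i,\dots,j+1$ and with $\lambda$ elsewhere. This is a partition, since $\nu_i<\lambda_i$ and $\nu_{j+1}>\lambda_{j+1}$, and it has $\Gamma(\nu^I)=I$. By induction on the number of intervals, (4) implies
$$\varphi(\nu)=\sum_I\varphi(\nu^I)\qquad(\nu\preceq\lambda).\tag{5}$$
Conversely, (5) implies (4), by splitting the sum at $k$. Equations (5) leave $\varphi(\nu)$ free when $\Gamma(\nu)$ is a single interval, and determine all other values. Hence $\dim W=D(\lambda)$.

### Step 2. $S\subseteq W$

Take adjacent points $\gamma'+e_i,\gamma'+e_j$ of $J_{\lambda'}$ and adjacent points $\gamma''+e_u,\gamma''+e_v$ of $J_{\lambda''}$. Put $\gamma=(\gamma',\gamma'')$ and $H=H_\gamma$, using a large truncation if $n=\infty$.

Rows $i$ and $j$ of $H$ are nonzero. Also $H_{ij}=0$, because the first $k$ entries of $\gamma+e_i+e_j$ sum to $\Lambda_k+1$. Lemma 1(3) gives
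$$H_{iu}H_{jv}=H_{iv}H_{ju}.$$
These are degenerate Plücker relations, as in [BHKL]. They say that the mixed difference of $\varphi$ vanishes on every product of two edges. Since $J_{\lambda'}$ and $J_{\lambda''}$ are connected, summing along paths gives (4).

### Step 3. $S$ is star-shaped about $0$

This property is known without symmetry [BH, BHKL]. We recall the argument, which goes back to Schoenberg.

By (F1), $0\in S$. Let $H$ be nonnegative and hyperbolic, and delete its zero rows and columns. By Lemma 1(1), a positive diagonal congruence turns it into $\mathbf{11}^T-Z$ with $Z$ positive semidefinite. Since $Z_{ii}\le1$, all $|Z_{ij}|\le1$.

For $0<\theta\le1$, we have $(1-x)^\theta=1-\sum_{r\ge1}a_rx^r$ on $[-1,1]$, with all $a_r\ge0$. By the Schur product theorem, the entrywise $\theta$th power of $\mathbf{11}^T-Z$ is $\mathbf{11}^T$ minus a positive semidefinite matrix, so it is hyperbolic. By (F1), $\theta S\subseteq S$.

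### Step 4. The flow enters the relative interior

On $S$, the flow $G_t$ is translation by $t\eta$, where $\eta=E-E(\lambda)$. Since $0\in S$, Lemma 4 gives $\eta\in S\subseteq W$. We claim that
$$S+t\eta\subseteq\operatorname{int}_WS\qquad(t>0).\tag{6}$$

Call $\tilde c$ *admissible* if it equals $e^{-\varphi}$ on $J_\lambda$ for some $\varphi\in W$, and vanishes elsewhere. Let $c\in X_\lambda$, and let $\tilde c$ be admissible and close to $G_tc/(G_tc)_\lambda$. We verify the conditions of Theorem A for $\tilde c$.

Condition (C) depends only on the support. Each inequality (L) either has $p_a=0$, and is then automatic, or is strict at $G_tc$ by Lemma 4.

For (H), fix $\mu$. The zero pattern of $R_\mu$ is the same for all admissible vectors. We may assume $R_\mu\ne0$, and we discard its zero rows and columns. Call a remaining index $a$ *capped* if $p_a=0$.

**Claim.** *For every admissible vector, any two capped rows of $R_\mu$ are proportional.*

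Let $a<b$ be capped, and choose $i,j$ with $\mu_i=a$ and $\mu_j=b$. After sorting, $\mu+e_i+e_j$ dominates $\mu+2e_i$, which is not in $J_\lambda$. Hence
$$(\mu+e_i+e_j)(T)>\Lambda_{|T|}\quad\text{for some }T.$$
Rows $i$ and $j$ of $H_\mu$ are nonzero, so $(\mu+e_i)(T)$ and $(\mu+e_j)(T)$ are both at most $\Lambda_{|T|}$. It follows that $i,j\in T$ and $\mu(T)=\Lambda_{|T|}-1$.

Both rows therefore vanish in the columns $l\in T$. For $l\notin T$, the points $\mu+e_i+e_l$ and $\mu+e_j+e_l$ lie on the hyperplane $\alpha(T)=\Lambda_{|T|}$. By (4) and symmetry, an admissible vector restricts on this hyperplane to a function of $\alpha|_T$ times a function of $\alpha|_{T^c}$. This includes its zeros, since the face is a product. So rows $i$ and $j$ of $H_\mu$ are proportional.

Rows $a$ and $b$ of $R_\mu$ are the block averages of these two rows, with a limit of averages for an infinite block. The claim follows.

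Let $R'$ be the principal submatrix obtained by deleting all capped indices but one, if there are any. By the claim, $R_\mu(\tilde c)$ is hyperbolic as soon as $R'(\tilde c)$ is, and $R'(c)$ has no zero row.

By Lemma 4, the restriction of $\Delta(t)$ to the indices of $R'$ has at most one zero diagonal entry. The matrix $R'(G_tc)$ is nonnegative and nonzero, so it is strictly hyperbolic by Lemma 1(4). Hence $R'(\tilde c)$ is hyperbolic for all nearby $\tilde c$. This proves (6).

### Step 5. $S$ is an epigraph

We have $\eta(\hat0)<0$, because a move toward the middle strictly lowers $E$. Write $W=W'\oplus\mathbb R\eta$, and let $\Omega$ be the projection of $S$ to $W'$.

By (6), $\Omega$ is open, and by Step 3 it is star-shaped. A nonempty open star-shaped subset of a Euclidean space is homeomorphic to that space. So $\Omega\cong\mathbb R^{D(\lambda)-1}$.

For $\omega\in\Omega$, the set $\{t:\omega+t\eta\in S\}$ is closed, and it is upward closed by (6). It is bounded below, because (D) gives $\varphi(\hat0)\le0$ on $S$. It is therefore an interval $[h(\omega),\infty)$.

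The function $h$ is lower semicontinuous because $S$ is closed, and upper semicontinuous by (6). Consequently
$$(\omega,t)\longmapsto\omega+(h(\omega)+t)\eta$$
is a homeomorphism from $\Omega\times[0,\infty)$ onto $S$. ∎

## 7. Proof of Theorem D

As in [B] and [CQ], we use a lemma of Galashin, Karp and Lam [GKL, Lemma 2.3]. Suppose a continuous flow on a finite-dimensional normed space strictly decreases the norm of every nonzero vector in positive time. Suppose also that, for every positive time, it maps the closure of a nonempty bounded open set $Q$ into $Q$. Then $\overline Q$ is homeomorphic to a closed ball.

The flow in [CQ] depends on a finite number of variables, and $G_t$ alone preserves supports. We therefore combine $G_t$ with an operator that enlarges them.

Let $n=\infty$, $c\in X$ and $\theta\in[0,1]$. By (F1), the polynomial
$$f_c\big((1-\theta)x_1,\dots,(1-\theta)x_N,\underbrace{y,\dots,y}_{M},0,\dots\big),\qquad y=\frac\theta M\sum_{i=1}^Nx_i,$$
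is Lorentzian. As $M\to\infty$, the terms that differentiate the same one of the $M$ slots twice become negligible. By the chain rule, its normalized coefficients converge to
$$(\mathcal N_\theta c)_\alpha=\sum_{\beta\le\alpha}\Big(\prod_i\binom{\alpha_i}{\beta_i}\Big)(1-\theta)^{|\beta|}\theta^{d-|\beta|}\,c_{\beta\cup1^{d-|\beta|}},$$
where $\cup$ appends parts. The linear operator $\mathcal N_\theta$ fixes the coordinate $c_{1^d}$, so it preserves $X$. Its derivative at $\theta=0$ is
$$(Ac)_\lambda=\sum_{i:\lambda_i\ge2}\lambda_i\big(c_{(\lambda-e_i)\cup1}-c_\lambda\big).$$
Put $B=A-\operatorname{diag}(E)$. Since $E(1^d)=0$, the operators $G_t$ also preserve $X$ for $t\ge0$. Hence so does
$$e^{tB}=\lim_{r\to\infty}(G_{t/r}\mathcal N_{t/r})^r.$$

**Contraction.** The matrix $B$ is triangular with respect to dominance order. Its row $1^d$ is zero, and its other diagonal entries are negative. So the flow has a unique fixed point in the hyperplane $c_{1^d}=1$. With that point as origin, the flow strictly decreases the norm defined by $\|v\|^2=\int_0^\infty|e^{tB}v|^2\,dt$.

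**Entry into the interior.** Let $c\in X$, $t>0$ and $z=e^{tB}c$. The off-diagonal entries of $B$ are nonnegative, and a chain of positive entries leads from every $\lambda\ne1^d$ to $1^d$. Thus all coordinates of $z$ are positive.

Suppose $z$ is not interior to $X$ in the hyperplane. By Theorem A, either some $L_{\mu,a}(z)=0$, or $R_\mu(z)v=0$ for some $\mu$ and some $v\ne0$. Define a polynomial $\Phi$ in these two cases by
$$\Phi=L_{\mu,a},\qquad\text{respectively}\qquad\Phi=(\mathbf1^TR_\mu v)^2-(\mathbf1^TR_\mu\mathbf1)(v^TR_\mu v).$$
Then $\Phi(z)=0$, and $\Phi\ge0$ on $X$ by (L) and Lemma 1(1).

The derivative of $\Phi(G_uz)$ at $u=0$ is positive. In the first case, by (2), it equals $p_a$ for $a\ge1$ and $kp_0$ for $a=0$. In the second case the rescaling contributes nothing, because $R_\mu(z)v=0$, and the derivative is
$$(\mathbf1^TR_\mu(z)\mathbf1)\,v^T\Delta'(0)v>0$$
by Lemma 4.

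The derivative of $\Phi(\mathcal N_\theta z)$ at $\theta=0$ is nonnegative, since $\mathcal N_\theta z\in X$. Adding the two derivatives, we find that $u\mapsto\Phi(e^{uB}c)$ vanishes at $u=t$ with positive derivative. It is then negative for $u$ slightly less than $t$, contradicting $e^{uB}c\in X$.

Thus $e^{tB}X\subseteq Q:=\operatorname{int}X$ for all $t>0$. Letting $t\to0$ gives $X=\overline Q$. Since $X$ is compact, the lemma of Galashin, Karp and Lam applies, in a hyperplane of dimension $P(d)-1$. ∎
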